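\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbf G}
\newcommand{\tG}{\widetilde{\mathbf G}}
\newcommand{\T}{\mathbf T}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Matching a finite group with the cyclic group, coset by coset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the elements of a group of order $n$ can be matched with those of the cyclic group $C_n$ so that each order divides the order of its partner. The proof uses the classification of finite simple groups. The only earlier proof known to us avoids the classification, but it rests on a statement to which we give a counterexample.
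\end{abstract}
\maketitle

\section{\bf Introduction}

Among the groups of a given order, the cyclic group has the largest element orders in several senses. For instance, H.~Amiri, Jafarian Amiri and Isaacs \cite{AJI} showed that it maximizes their sum. Isaacs asked whether the comparison can be made one element at a time.

\begin{que}[{\cite[Problem 18.1]{Kou}}]\label{q}
Let $|G|=n$. Is there a bijection $f\colon G\to C_n$ with $o(x)\mid o(f(x))$ for every $x\in G$?
\end{que}

Ladisch \cite{Lad} proved this for solvable groups. M.~Amiri \cite{Am} gave an elementary argument for all groups, and the result has since been used, for example in \cite{CD}.

In its arXiv form, that argument depends on \cite[Theorem 2.7]{Am}, which is false. The group $\mathrm{A\Gamma L}_1(8)$ has order $168$, with $7$ involutions and $56$ elements of order $6$. For $p^\alpha=2$ and $d=21$, the theorem matches these $63$ elements with three cosets of $C_{21}$ in $C_{168}$, respecting divisibility of orders. But three such cosets contain only $42$ elements of order divisible by $3$. The error enters through the exchange of cosets in \cite[Lemma 2.6(ii)]{Am}. Remark \ref{numbers} shows that the congruences of Frobenius type used there cannot suffice on their own.

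We answer Question \ref{q} affirmatively for all finite groups. The induction is short: it carries a single inequality and never modifies a bijection. However, the simple groups at its base are treated by means of the classification. We therefore do not obtain a proof as elementary as the one attempted in \cite{Am}, and we know of no valid classification-free proof.

We write $\pi(n)$ for the set of prime divisors of $n$, and $n_\tau$, $n_{\tau'}$ for the parts of $n$ inside and outside a set of primes $\tau$. An \emph{ideal} is a set $D$ of positive integers closed under taking divisors. It is \emph{$t$-closed} if $tD\subseteq D$. For a subset $Y$ of a finite group, $P_Y(D)$ is the proportion of elements of $Y$ with order in $D$. We put $c_n(D)=P_{C_n}(D)$.

{\bf Proof Outline:}
By Hall's theorem we need $P_G(D)\ge c_n(D)$ for all ideals $D$. Once stated for cosets, this inequality passes through extensions, so only simple groups matter. For groups of Lie type we average over maximal tori. For alternating groups we remove one cycle. A table covers the remaining groups.

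The passage through a normal subgroup follows Ladisch's idea for the solvable case. Counting in centralizers goes back to Frobenius, and the smallest prime is singled out in \cite{Am}. Averaging over tori is the method of \cite{Leh,IKS}, and Lemma \ref{descent} is a form of Shintani descent \cite{Sh}.

\section{Results}

The bijection will come from the marriage theorem \cite{Hall}.

\begin{thm}\label{hall}
A bipartite graph with parts of equal finite size has a perfect matching if each subset $X$ of one part has at least $|X|$ neighbours.
\end{thm}

Call a finite group $K$ \emph{good} if
\begin{equation}\label{good}
P_Y(D)\ge c_{|K|}(D)
\end{equation}
whenever $K$ is normal in a finite group $G$, $Y\in G/K$ has order $t$, and $D$ is a $t$-closed ideal.

Let $\phi\ge0$ be a function that decreases under divisibility and satisfies $\phi(td)=\phi(d)$. Its level sets $\{\phi>s\}$ are $t$-closed ideals. So \eqref{good} implies that the mean of $\phi(o(y))$ over $Y$ is at least its mean over $C_{|K|}$. Note also that $c_{ab}(D)\le c_a(D)$, since $C_a$ is a quotient of $C_{ab}$.

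\begin{lem}\label{red}
Suppose that $K$ is not good but all its smaller sections are. Then $K$ is nonabelian simple, and \eqref{good} fails for a coset in $\Aut(K)$. In particular, solvable groups are good.
\end{lem}

\begin{proof}
Let $Y$ and $D$ violate \eqref{good}. Then $D\neq\varnothing$, and we may take $G=\langle K,Y\rangle$.

Suppose that $1<M<K$ is normal in $G$, and put $m=|M|$. For $k\ge1$ define
\[
D_k=\{d: k\,m_{\pi(k)}\,d_{\pi(k)'}\in D\},\qquad \phi(k)=c_m(D_k).
\]
The ideal $D_k$ is $k$-closed. If $zM$ has order $k$, then $o(z)$ divides $k\,m_{\pi(k)}\,o(z)_{\pi(k)'}$. As $M$ is good, $P_{zM}(D)\ge\phi(k)$. For a coset of $C_m$ of order $k$ in a cyclic group, equality holds. The function $\phi$ decreases under divisibility, and $\phi(tk)=\phi(k)$. Averaging $\phi$ and using that $K/M$ is good gives \eqref{good}. Hence no such $M$ exists.

Suppose that $K$ is an elementary abelian $p$-group. If $p\in D$, then $P_Y(D)=1$. Otherwise $c_{|K|}(D)=1/|K|$, and \eqref{good} holds because $Y$ contains the $\pi(t)$-part of each of its elements.

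So $K=S^k$ with $S$ nonabelian simple, and each $y\in Y$ permutes the factors cyclically. Thus $k\mid t$. Let $\bar y$ be the automorphism that $y^k$ induces on the first factor. For $s$ in that factor, $\overline{sy}=s\bar y$. Hence $\bar y$ is uniformly distributed over a coset $\bar Y$ of $S$ in $\Aut(S)$, of order dividing $t$. The components of $y^t$ are conjugate under $\langle y\rangle$, so $o(y)\mid t\,o(\bar y)$. Therefore
\[
P_{\bar Y}(D)\le P_Y(D)<c_{|K|}(D)\le c_{|S|}(D).
\]
So $S$ is not good, and $k=1$.
\end{proof}

Applying the lemma to $C_a\times C_b$, we obtain, for all ideals $D$ and $E$,
\begin{equation}\label{prod}
c_{ab}(D\cap E)\le c_a(D)\,c_b(E).
\end{equation}
For $u\mid m$, let $\epsilon_m(u)$ be the proportion of elements of $C_m$ whose order is not divisible by $u$. Looking at each Sylow subgroup gives
\begin{equation}\label{eps}
\epsilon_m(u)\le\sum_{\ell\in\pi(u)}\frac1{\ell\,(m/u)_\ell}.
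\end{equation}

From now on we suppose that some group is not good, and let $S$ be one of least order. Then $S$ is simple. Fix a coset $Y\subseteq\Aut(S)$ of order $t$ and a $t$-closed ideal $D$ with $P_Y(D)<c_{|S|}(D)$. If $Y=S$, choose $D$ minimal, so that it consists of divisors of $|S|$, and let $\Pi$ be the set of primes in $D$.

\begin{lem}\label{cent}
Let $Y=S$ and $\ell\in\Pi$. Let $m$ be the least common multiple of the members of $D$ prime to $\ell$. For an $\ell$-element $x$ put $\wt(x)=\gcd(|x^S|,|S|/m)$.

(i) For some $\ell^i\in D$, the classes with $x^{\ell^i}=1$ have total weight less than $\ell^i$.

(ii) We have $|\Pi|\ge2$. If $\ell=\min\Pi$, then $D$ contains the orders of all $\ell$-elements, and the Sylow $\ell$-subgroups are not cyclic.

(iii) If $o(x)=\ell$ or $\ell=\min\Pi$, then $\wt(x)<|S|_\ell$.
\end{lem}

\begin{proof}
(i) Put $D_i=\{d\mid m:\ell^id\in D\}$ and $f_i=m\,c_m(D_i)$. Let $o(x)=\ell^i>1$ and $m'=\gcd(|C_S(x)|,m)$. The good group $C_S(x)$ has at least $m'c_{m'}(D_i)\ge m'f_i/m$ elements with order in $D_i$. Hence at least $|x^S|m'f_i/m=\wt(x)f_i$ elements of $S$ have order in $D$ and $\ell$-part in $x^S$. This also holds for $x=1$, by minimality of $D$.

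The cyclic group has $\sum_i\varphi(\ell^i)f_i$ elements with order in $D$. Let $W_i$ be the total weight of the classes with $x^{\ell^i}=1$. Partial summation gives $\sum_i(f_i-f_{i+1})(W_i-\ell^i)<0$. Since $f_i\ge f_{i+1}$, (i) follows.

(ii) By Sylow's theorem, $|\Pi|\ge 2$. Let $\ell=\min\Pi$ and $o(x)=\ell^k$. The index $a=|N_S(\langle x\rangle):C_S(x)|$ divides $|x^S|$. It also divides $\varphi(\ell^k)$, so it is prime to $m$. Thus the generators of $\langle x\rangle$ meet $\varphi(\ell^k)/a$ classes, each of weight at least $a$. An element of order $\ell^i$ would therefore force $W_i\ge\ell^i$. So, with $i$ as in (i), every $\ell$-element has order less than $\ell^i$.

(iii) In (i) we have $i\ge1$, so in both cases the class of $x$ is counted there.
\end{proof}

We turn to groups of Lie type, leaving the Tits group for later. Let $\G$ be a simple adjoint group over $\overline{\mathbb F}_p$, with simply connected cover $\tG$. Let $r$ be its rank, $W$ its Weyl group, $h$ its Coxeter number, and $N=rh/2$ its number of positive roots. For a standard Steinberg endomorphism $F$, let $S$ be the image of $\tG^F$ in $\G^F$, and define $q$ by $|S|_p=q^N$. Let $\sigma$ denote an algebraic graph automorphism commuting with $F$, possibly trivial. A coset of $S$ in some $\G^F\sigma$ is called \emph{algebraic}. We use four known facts.

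\smallskip
(L1) Let $\mathcal A$ be the group of abstract automorphisms of $\tG$ generated by its bijective endomorphisms. There is a homomorphism $\deg\colon\mathcal A\to\frac12\mathbb Z$ with $\deg F=\log_pq$. Its kernel consists of the algebraic automorphisms, and the elements of positive degree are Steinberg endomorphisms. For simple $S$, $\Aut(S)=C_{\mathcal A}(F)/\langle F\rangle$ \cite[\S\S1.15, 2.5]{GLS}.

(L2) The quotient $\G^F/S$ is an abelian $p'$-group, and $\G^F=\T^FS$ for every $F$-stable maximal torus $\T$ \cite[\S2.2]{GLS}. The exponent $p^e$ of a Sylow $p$-subgroup satisfies $p^{e-1}<h$ \cite{Te}.

(L3) For semisimple $y\in\G^F\sigma$, the group $C_{\tG}(y)$ is connected reductive. Suppose it has rank $r(y)$ and $N(y)$ positive roots. Then $C_S(y)$ has $q^{2N(y)}$ unipotent elements, $|C_S(y)|_p=q^{N(y)}$, and
\[
|C_S(y)|\le|C_{\tG}(y)^F|\le q^{2N(y)}(q+1)^{r(y)}.
\]
See \cite[\S\S8, 11, 15]{St}.

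(L4) For $w\in W^\sigma$, let $\T_w$ be the maximal torus of $\G$ containing a maximal torus of type $w$ of $\mathbf H=C_\G(\sigma)^\circ$. Let $f$ be a class function on $\G^F\sigma$ that depends only on the semisimple part. Then its mean is the average over $w$ of its means on $\T_w^F\sigma$. Indeed, $1=|W^\sigma|^{-1}\sum_wR_{\T_w\sigma}^{\G\sigma}(1)$, and Deligne--Lusztig induction commutes with multiplication by $f$ and preserves means \cite[\S\S2, 4]{DM}. For $\sigma=1$ the formula just says that $C_{\tG}(y)$ has as many $F$-stable maximal tori as $F$-fixed unipotent elements \cite[\S\S14, 15]{St}.

\smallskip
In the next lemma $S$ need not be simple.

\begin{lem}\label{tori}
Let $Y\subseteq\G^F\sigma$ be a coset of $S$ whose order is a $\tau$-number. Let $A_w$ be the Hall $\tau'$-subgroup of $C_{S\cap\T_w}(\sigma)$. Write $d(y)$ for the part of $o(y)$ prime to $\tau\cup\{p\}$. For uniform $y\in Y$, the number $d(y)$ is distributed as the order of a uniform element of $A_w$, with $w$ uniform in $W^\sigma$.
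\end{lem}

\begin{proof}
The $\G^F$-conjugates of $Y$ fill a coset of $S[\G^F,\sigma]$. As $\G^F/S$ is an abelian $p'$-group, whether an element of $\G^F\sigma$ lies in this coset depends only on its semisimple part. By (L2), $\T_w^F\sigma$ meets all cosets of $S$ in $\G^F\sigma$ equally, and $\T_w^F$ is transitive on the conjugates of $Y$. So (L4) lets us replace $Y$ by $Y\cap\T_w^F\sigma$, with $w$ uniform.

This set equals $Ty_0$, where $T=S\cap\T_w$ and $y_0$ is a $\tau$-element. Let $k=|\langle T,y_0\rangle|_\tau$. The map $a\mapsto(ay_0)^k$ is a homomorphism $T\to A_w$. It is onto, since it is the $k$th power map on $A_w$. Finally, $(ay_0)^k$ has order $d(ay_0)$.
\end{proof}

From here on, $\tau=\pi(t)$.

\begin{lem}\label{descent}
If $Y$ is not algebraic, there are a divisor $m>1$ of $t$ and an algebraic coset $Y_0$ of a group $S_0$, with the same $\G$ and with parameter $q^{1/m}$, such that:

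(i) $o(y)$ for $y\in Y$ is distributed as $m\,o(z)$ for $z\in Y_0$;

(ii) the order of $Y_0$ is a $\tau$-number, and its groups $A_w$ embed in $S$.
\end{lem}

\begin{proof}
Let the basis vectors of $\mathbb Z^2$ act on $\tG$ as $F$ and as a representative of $Y$ in $C_{\mathcal A}(F)$. Consider the splittings $\theta\colon\mathbb Z^2\to\tG\rtimes\mathbb Z^2$ up to $\tG$-conjugacy, giving $\theta$ mass $1/|C_{\tG}(\theta)|$. Let $(a,b)$ be any basis with $\deg a>0$. By the Lang--Steinberg theorem we may take $\theta(a)=a$. The masses then give $\theta(b)$ the uniform distribution on $\tG^ab$, up to conjugacy.

Apply this to the original basis and to a basis with $\deg b=0$. The image of $\theta$ in $\mathcal A$ has, up to conjugacy, two descriptions
\[
\Lambda=\langle F,y\rangle=\langle F_0\rangle\times\langle z\rangle .
\]
Here $y$ represents a uniform element of $Y$, and $z$ is uniform in an algebraic coset $Y_0$ for $F_0$. The integer $m=\deg F/\deg F_0$ is the order of $\deg y$ modulo $\deg F$, so $1<m\mid t$. The order of $y$ in $\Aut(S)$ is $|\Lambda:\langle F\rangle|=m\,o(z)$. This proves (i).

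Suppose $g\in\G$ is fixed by $\Lambda$ and has a lift to $\tG$ fixed by a subgroup of index $i$. Multiplying the $i$ translates of that lift gives a $\Lambda$-fixed lift of $g^i$. We use this twice. First write $y^t=sF^k$ with $s\in S$, and take the subgroup $\langle F,s\rangle$, of index $t$. We get $s^t\in S_0$. Since $z^t\in\langle s\rangle$, the order of $Y_0$ divides $t^2$. Next choose $\theta$ so that $z$ is a $\tau$-element of $Y_0\cap\T_w\sigma$, and take the subgroup $\langle F_0\rangle$. We find that $A_w=A_w^{o(z)}$ lies in a conjugate of $S$.
\end{proof}

\begin{prop}\label{lie}
The group $S$ is not of Lie type.
\end{prop}

\begin{proof}
Call an algebraic coset \emph{small} in the following cases:
\begin{itemize}
\item $\sigma$ has order $3$, or the type is $A_2$;
\item $\sigma=1$ and the type is $A_1$, $A_3$, $B_2$, $G_2$, $D_4$, or $F_4$ with $p=2$.
\end{itemize}
In a small coset, every semisimple $y\ne1$ has $2N(y)\le N$. For $\sigma\ne1$ this follows from $r(y)=2$ and $r(y)=1$, respectively. For $\sigma=1$, a proper closed subsystem contains at most half of the roots. The exception is $B_4\subset F_4$, which is not a centralizer when $p=2$.

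{\bf Case 1.} \emph{Either $p\mid t$, or $Y$ is not algebraic, or $Y$ is small and we have $Y\ne S$ or $p^e\in D$.}

Take $Y_0$ from Lemma \ref{descent}, or put $Y_0=Y$ if $Y$ is algebraic. Then $P_Y(D)=P_{Y_0}(D)$. Put $\phi(d)=c_{q^N}(\{u:ud\in D\})$. We claim that, given the semisimple part of $z\in Y_0$, the probability that $o(z)\in D$ is at least $\phi(d(z))$.

This is clear if $p\mid t$, or if the semisimple part is $1$ and $p^e\in D$. Otherwise the unipotent part of $z$ is uniform among the $p$-elements of a group that has at most $q^N$ of them. For each $i$, either all of these or at least $p^i$ of them have order dividing $p^i$. The claim follows.

Each $A_w$ is good and has order dividing $|S|$. By Lemma \ref{tori}, the mean of $\phi(d(z))$ is at least the corresponding mean over $C_{|S|}$, which is $c_{|S|}(D)$. This is a contradiction.

In the other cases $Y$ is algebraic and $p\nmid t$.

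{\bf Case 2.} \emph{$Y$ is not small and $p^e\in D$.}

Put $E=\{d:p^ed_{p'}\in D\}$, $a=c_{|S|}(E)$ and $a_w=P_{A_w}(E)\ge a$. Then $P_Y(D)$ is at least the mean of the $a_w$. An order in $D\setminus E$ has $p$-part at most $p^{e-1}$, so
\begin{equation}\label{loss}
c_{|S|}(D)\le a+(1-a)(h-1)/q^N .
\end{equation}
Choose two classes of maximal tori of $\mathbf H^F$ as follows. Each accounts for at least $1/\lambda$ of $W^\sigma$.
\[
\begin{array}{l|l|l}
\mathbf H^F&\text{orders of the tori}&\lambda\\\hline
A_k^\varepsilon&(q^{k+1}-\varepsilon^{k+1})/(q-\varepsilon),\quad q^k-\varepsilon^k&k+1\\
B_k,\ C_k&q^k+1,\quad q^k-1&2k\\
D_k^\varepsilon&(q^{k-1}+1)(q+\varepsilon),\quad(q^{k-1}-1)(q-\varepsilon)&2k-2\\
F_4,\ E_k&\text{split and Coxeter ($q\mapsto-q$ for ${}^2E_6$)}&|W^\sigma|
\end{array}
\]
The product of the two orders divides $|\mathbf H^F|$. Hence $|A_{w_1}||A_{w_2}|$ divides $|S|$. For $\sigma=1$ this follows from (L2). For $\sigma\ne1$ the product is odd, and $|\mathbf H^F:\mathbf H^F\cap S|\le2$.

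Let $b=a_w$ be the larger of $a_{w_1}$ and $a_{w_2}$. Then $a\le b^2$ by \eqref{prod}, and $b\ge1/|A_w|$. So
\[
P_Y(D)-a\ge\frac{b-a}{\lambda}\ge\frac{b(1-a)}{\lambda(1+b)}\ge\frac{1-a}{\lambda(|A_w|+1)}.
\]
With \eqref{loss} this gives $P_Y(D)\ge c_{|S|}(D)$, provided that $(h-1)\lambda(|A_w|+1)\le q^N$. In the last row this follows from $|A_w|\le(q+1)^k$. In the other rows $|A_w|+1\le2q^k$ and $2(h-1)\lambda\le q^{N-k}$. The closest instances are $40\le64$ for $A_4(2)$, $60\le64$ for $C_3(2)$, and $24\le81$ for $A_3(3)$ with $\sigma\ne1$.

{\bf Case 3.} \emph{$p^e\notin D$, and $Y=S$ if $Y$ is small.}

Let $p^j$ be the largest power of $p$ in $D$. Then $p^j<h$ and $c_{|S|}(D)\le p^j/q^N$.

Suppose for the moment that $Y=S$. By Lemma \ref{cent}(ii), $p\ne\min\Pi$, so $j=0$ or $p$ is odd. In either case $q^N/p^j\ge2^N$. We claim that every $\ell\in\Pi\setminus\{p\}$ divides $|W|$. A Sylow $\ell$-subgroup $L$ normalizes a maximal torus \cite[II.5.16]{SS}, and lies in it if $\ell\nmid|W|$. For $x\in L$, let $W_x$ be the Weyl group of $C_\G(x)^\circ$. Then
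\[
|x^S\cap L|\le|W:W_x|\le2^{N-N(x)}\le\wt(x).
\]
The middle inequality holds because the $W$-chambers inside a $W_x$-chamber are determined by the signs of the other positive roots. Since $L$ has a subgroup of order $\ell^i$, this contradicts Lemma \ref{cent}(i). The claim follows. In particular all primes in $\Pi$ are at most $h$, and the type is not $A_1$.

Call a semisimple $y\in Y$ \emph{admissible} if $Y\ne S$ and $y$ is a $\tau$-element, or if $Y=S$ and Lemma \ref{cent}(iii) applies to $y$. We show that it suffices to find an admissible $y$ whose centralizer $C=C_S(y)$ has order at most $q^N$. Such a $y$ satisfies
\begin{equation}\label{star}
\max(p^j,|C|_p)\,|C|_{p'}\le q^N .
\end{equation}
Indeed, if $|C|_p<p^j$, then (L3) bounds the left side by $(h-1)^2(q+1)^r/p$. Here either $p\ge3$, $h\ge4$ and $r\ge2$, or else $p=2$ and $Y\ne S$, so that $h\ge5$ and $r\ge4$. In both situations the bound is at most $q^{rh/2}$.

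If $Y=S$, then \eqref{star} gives $\wt(y)\ge|S|_\ell$, contrary to Lemma \ref{cent}(iii). If $Y\ne S$, count the conjugates of the elements $yu$ with $u\in C$ and $u^{p^j}=1$. This gives $P_Y(D)\ge\min(p^j,|C|_p)/|C|\ge p^j/q^N$, again a contradiction.

It remains to find $y$. By (L3) it is enough that
\begin{equation}\label{dim}
q^{\,N-\dim C_\G(y)}\ge(1+1/q)^r .
\end{equation}
This holds if $\dim C_\G(y)\le N-3r/5$. For odd $p$ it holds if $\dim C_\G(y)\le N-r/3$.

Let $\ell$ be the least prime in $\tau$ if $Y\ne S$, and in $\Pi$ if $Y=S$. Let $w\in W\sigma$ be an $\ell$-element whose $W$-class is $F$-stable. Then $F$ fixes $w$ on a suitable $F$-stable maximal torus. By the Lang--Steinberg theorem and (L2), some element of $Y$ induces $w$ on this torus. Its $\tau$-part (its $\ell$-part if $Y=S$) is an admissible $y$ inducing $w$. Looking at the Lie algebra, we see that $\dim C_\G(y)\le b(w)$, where
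\[
b(w)=\dim(\text{fixed space of }w)+\#\{\langle w\rangle\text{-orbits on the roots}\}.
\]
Each $w$ chosen below has an $F$-stable class.

(a) \emph{$\ell=2$, and the type is not $A_2$.} Here $p$ is odd.
\begin{itemize}
\item In type $A_{n-1}$ take $\pm$ a product of $4$-cycles with $f\le3$ fixed points. Then $b(w)\le(n^2+3f^2)/4\le N-r/3$.
\item In types $B$, $C$, $D$ take quarter turns in $\lfloor r/2\rfloor$ disjoint coordinate planes, and $-1$ on a remaining coordinate. If in type $D$ this lies in the wrong coset of $W$, change the last sign for odd $r$, or replace one quarter turn by $-1$ for even $r$. Then $b(w)\le N/2+1\le N-r/3$.
\item In types $F_4,E_6,E_7,E_8$ take $\pm$ an element of $W(D_4)$ whose square is $-1$ on $D_4$. The square fixes $0,0,6,24$ roots, so $b(w)\le16,24,43,86$, while $N=24,36,63,120$.
\item In type $G_2$ take an involution $y$. Its centralizer is semisimple of dimension $6$, so $|C|<q^N$.
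\end{itemize}

(b) \emph{$\ell$ is odd and $Y\ne S$.} The type is $A_{n-1}$ with $\ell\mid n$ and $n\ge5$, or $E_6$ with $\ell=3$. In the first case a product of $n/\ell$ disjoint $\ell$-cycles has $b(w)=n^2/\ell-1\le N-3r/5$. In the second, a fixed-point-free element of order $3$ has $b(w)=24$.

(c) \emph{$\ell\ge5$ and $Y=S$.} As $|\Pi|\ge2$, we have $h\ge7$, so $b(w)\le4N/5$ suffices. In classical types, permute the $n$ coordinates by as many disjoint $\ell$-cycles as possible, fixing $f\le(n-1)/2$ of them. Put $g(x)=x^2-1$ in type $A$, $g(x)=2x^2+x$ in types $B$ and $C$, and $g(x)=2x^2-x$ in type $D$. Then
\[
b(w)=g(f)+\frac{g(n)-g(f)}{\ell}\le\frac{g(n)+4g(f)}5\le\frac{4N}5 .
\]
In types $E_6,E_7,E_8$, an element of order $\ell$ fixes at most $2,6,20$ roots, so $b(w)\le22,37,72$.

(d) \emph{$Y=S$, and $\ell=3$ or the type is $A_2$.} In type $A_2$ we have $\Pi=\{2,3\}$ and $p\ge5$. In the other types $h\ge5$, and $5$ divides $|W|$ if $p=2$. So always $3\in\Pi$, $p\ne3$, and $S$ is not a Suzuki or Ree group.

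Let $2\rho^\vee$ be the sum of the positive coroots and $\zeta$ a primitive cube root of $1$. The element $x=2\rho^\vee(\zeta)$ of $\tG$ is conjugate to $x^{-1}$, and $F(x)=x^{\pm1}$. So it has an $F$-fixed conjugate, whose image $y\in S$ has order $3$. The roots of its centralizer are those with height divisible by $3$. In terms of the exponents $m_i$ of $W$,
\[
N-\dim C_\G(y)=\sum_i\bigl(m_i-1-2\lfloor m_i/3\rfloor\bigr)\ge\max(1,r-2).
\]
This gives \eqref{dim} if $q\ge4$ or $r\ge5$. Only $L_5(2)$ and $U_5(2)$ remain. There $|C|=180$ and $324$, both less than $2^{10}$.
\end{proof}

\begin{prop}\label{alt}
If $S=\Alt(n)$ with $n\ge7$, then $2\in D$ and $n\le11$.
\end{prop}

\begin{proof}
Suppose $2\notin D$. Then $Y=S$, and $\Pi$ contains a prime $\ell\ge5$. Let $x$ be a product of $k=\lfloor n/\ell\rfloor$ disjoint $\ell$-cycles. Its class in the symmetric group has size divisible by $(\ell-1)!^k$, and
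\[
((\ell-1)!_2)^k\ge(3\ell/2)^k\ge\ell^{k\ell/(\ell-1)}\ge|S|_\ell .
\]
If the class splits in $S$, then $k=1$, $\ell\ge7$ and $(\ell-1)!_2\ge2\ell=2|S|_\ell$. So $\wt(x)\ge|S|_\ell$ in either case, contrary to Lemma \ref{cent}(iii).

Now let $n\ge12$, and let $2^e$ be the largest power of $2$ not exceeding $n-2$. Then $2^e\in D$, by Lemma \ref{cent}(ii) or because $D$ is $2$-closed. Put
\[
E=\{d:2^ed_{2'}\in D\},\quad P=P_Y(E),\quad a=c_{n!}(E),\quad\delta=2^e/n!_2 .
\]
Then $P_Y(D)\ge P$ and $c_{|S|}(D)\le a+\delta(1-a)$. If $Y\ne S$, then $c_{|S|}(D)=a$.

Consider the cycle of $y\in Y$ through a given point. It has each length $k\le n-2$ with probability $1/n$, and one length $k_0\in\{n-1,n\}$ with probability $2/n$. Let $I$ list these lengths, with $k_0$ listed twice. The rest of $y$ is uniform in a coset of the good group $\Alt(n-k)$. Hence
\begin{equation}\label{cyc}
nP\ge\sum_{k\in I}c_{(n-k)!}(E_k),\qquad E_k=\{d:\lcm(d,k)\in E\}.
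\end{equation}

We need one estimate. If $M$ is a product of $k$ consecutive positive integers, one of which is $j\le k+3$, then
\begin{equation}\label{run}
\epsilon_M(j_{2'})\le\gcd(2,j)/j .
\end{equation}
For $j$ a prime or twice a prime this follows at once from \eqref{eps}. Otherwise each odd prime $\ell\mid j$ has $j/\ell\ge3$ and contributes at most $\ell^{1-j/\ell}\le9/j^2$. There are at most $j/9$ such primes unless $j=15$, and then $3^{-4}+5^{-2}<1/15$.

{\bf Case 1.} \emph{$E$ contains $n-2$ or $k_0$.}

One term of \eqref{cyc} equals $1$. For any other $k$, put $v=k_{2'}$ and $\epsilon_k=\epsilon_{n!}(v)$. In $C_{n!}$, the events $o(x)\notin E_k$ and $v\mid o(x)$ together imply $o(x)\notin E$. Both are increasing in the independent variables $o(x)_\ell$, so they are positively correlated by Harris's inequality \cite{Har}. Thus $1-c_{n!}(E_k)\le(1-a)/(1-\epsilon_k)$, and
\[
n(1-P)\le(1-a)(n-1+\Sigma),\qquad\Sigma=\sum_{k\in I}\frac{\epsilon_k}{1-\epsilon_k}.
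\]

Let $s=\lfloor n/v\rfloor$. Since $v!^s\mid n!$, \eqref{prod} and \eqref{run} give $\epsilon_k\le v^{-s}$. The second copy of $k_0$ contributes at most $1/10$ to $\Sigma$. Apart from it, each odd $v\ge3$ contributes at most $s/(v^s-1)$, which is at most $1/20$ for $v=3$. For $5\le v\le n/2$ it is at most $\frac1{v-1}-\frac1{v+1}$. These bounds, together with the one for the first odd $v>n/2$, add up to $1/4$. The remaining terms $1/(v-1)$ add up to at most $\frac12\log2$.

Hence $\Sigma<3/4$. Since $\delta\le1/(4n)$, we get $P\ge a+\delta(1-a)$, a contradiction.

{\bf Case 2.} \emph{$E$ contains neither.}

For $d\in E$, let $k$ be the largest member of $I$ with $k_{2'}\mid d$. Then $2^e\le k\le n-3$, so $k\ge8$ and $n\le2k+1$. Also $d\in E_k\cap B_k$, where $B_k$ is the ideal of integers divisible by no $j_{2'}$ with $k<j\in I$. By \eqref{prod},
\[
a\le\sum_{k=2^e}^{n-3}c_{(n-k)!}(E_k)\,c_{n!/(n-k)!}(B_k).
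\]
Apply \eqref{run} to two values of $j$. Take $n-2$ and $k_0$ if $k=n-3$; take $k+2$ and $k+3$ if $n=2k+1$; otherwise take $k+1$ and $k+2$. Their odd parts are coprime. So the last factor is at most $4/((n-1)(n-2))$ or $2/((k+1)(k+2))$, and both are at most $1/(2n)$. By \eqref{cyc}, $a\le P/2$.

It remains to show that $\delta\le P/2$ when $Y=S$. Take the permutation whose cycle lengths are the terms of the binary expansion of $n$. If it is odd, split its shortest even cycle into two halves. Let $z$ be the order of its centralizer in the symmetric group, so that $P\ge2/z$. For $n=12,13,14,15$ we have $z=32,32,64,192$ and $1/\delta=128,128,256,256$. If $16\le2^f\le n<2^{f+1}$, splitting multiplies $z$ by at most $2^{f-1}$, so $n!_2/z\ge2^{2^f-2f}\ge2^e$. Thus always $z\le1/\delta$, as required.
\end{proof}

\begin{thm}\label{main}
Every finite group is good.
\end{thm}

\begin{proof}
The groups $\Alt(5)$, $\Alt(6)$ and $\Alt(8)$ are of Lie type. So by the classification and Propositions \ref{lie} and \ref{alt}, $S$ appears in Table \ref{tab}, and $t\le2$. For these groups we use only element orders and centralizer orders \cite{Atlas}.

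First, $2\in D$. Otherwise $Y=S$ is sporadic or the Tits group, and $\ell=\min\Pi$ is odd, with noncyclic Sylow subgroup. For each such pair $(S,\ell)$ there is an $\ell$-element $x$ with $|C_S(x)|_{\{2,\ell\}}\le|S|_2$, except for $\ell=3$ in $M_{11}$ and $O'N$. In those two groups, every prime divisor $\ell\ge5$ of $|S|$ is the order of an element with this property, and $\Pi$ contains such a prime. In all cases $\wt(x)\ge|S|_\ell$, contrary to Lemma \ref{cent}(iii). Hence $D$ contains the orders of all $2$-elements of $Y$.

If $u\notin D$, then $P_Y(D)<c_{|S|}(D)\le\epsilon_{|S|}(u)$. Therefore
\begin{equation}\label{boot}
\epsilon_{|S|}(u)\le P_Y(D)\quad\Longrightarrow\quad u\in D .
\end{equation}
In Table \ref{tab}, an entry $u_z$ means that at least $1/z$ of the elements of $Y$ have order $u$. For $Y\ne S$ it refers to the odd part of the order. The number $\beta$ bounds the sum \eqref{eps}, with $m=|S|$, for every element order $u$ of $S$ that is not a power of $2$. The entries are rounded bounds, compiled by hand and not checked by machine.

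Read each list from left to right. Its first order lies in $D$. For each later $u$, the sum \eqref{eps} is at most the sum of the preceding fractions $1/z$, so $u\in D$ by \eqref{boot}. The one exception is the entry $11$ for $J_1$. There $D$ contains $11$ or $19$, since otherwise $c_{|S|}(D)\le1/209<1/120$. Hence $P_Y(D)\ge1/11$, and $11\in D$.

The fractions in each list add up to at least $\beta$. By \eqref{boot}, $D$ contains every element order of $Y$. So $P_Y(D)=1$, the final contradiction.
\end{proof}

\begin{table}[ht]
\footnotesize
\[
\begin{array}{l|l|l|l}
S&\beta&Y=S&Y\ne S\\\hline
\Alt(7)&.24&4_4&1_8,\ 3_2\\
\Alt(9)&.22&4_{16},\ 9_5&1_4\\
\Alt(10)&.16&8_8,\ 9_5&1_8,\ 5_5\\
\Alt(11)&.16&8_8,\ 11_6&1_{24},\ 5_5\\
{}^2F_4(2)'&.08&16_4&1_3\\
M_{11}&.20&8_4&\\
M_{12}&.22&8_4&1_8,\ 3_2\\
M_{22}&.20&8_8,\ 11_6&1_8,\ 3_3\\
M_{23}&.32&8_8,\ 11_6,\ 23_{12}&\\
M_{24}&.24&8_{16},\ 12_6,\ 11_{11}&\\
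J_1&.54&2_{120},\ 11_{11},\ 19_7,\ 7_7,\ 10_5&\\
J_2&.15&8_8,\ 12_{12}&1_6\\
J_3&.21&8_8,\ 19_{10}&1_{16},\ 3_3\\
J_4&.35&16_{32},\ 43_{15},\ 37_{13},\ 31_{11},\ 28_{14},\ 23_{23}&\\
HS&.15&8_6&1_{32},\ 5_5\\
McL&.16&8_8,\ 11_6&1_{16},\ 5_5\\
Suz&.15&8_{20},\ 18_9&1_{16},\ 5_{10}\\
Co_3&.15&8_{32},\ 24_{12},\ 23_{12}&\\
Co_2&.15&16_{16},\ 23_{12},\ 11_{11}&\\
Co_1&.10&16_{32},\ 35_{35},\ 23_{12}&\\
He&.08&8_{16},\ 17_9&1_8\\
Ru&.15&16_8,\ 29_{15}&\\
O'N&.22&16_4&1_{16},\ 3_6\\
Fi_{22}&.15&16_{16},\ 9_{27},\ 13_7&1_{1000},\ 9_{17},\ 5_{11}\\
Fi_{23}&.19&16_{16},\ 23_{12},\ 17_{17}&\\
Fi_{24}'&.10&16_{32},\ 27_{81},\ 29_{15}&1_{10000},\ 27_{81},\ 21_{11}\\
HN&.15&8_{64},\ 25_{13},\ 19_{10}&1_{10000},\ 5_{20},\ 15_{15},\ 9_{27}\\
Th&.08&8_{96},\ 27_9&\\
Ly&.16&8_{96},\ 25_{25},\ 31_7&\\
B&.10&32_{64},\ 25_{25},\ 31_{16}&\\
M&.06&32_{64},\ 71_{36},\ 59_{30}&
\end{array}
\]
\caption{The remaining simple groups.}\label{tab}
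\end{table}

Question \ref{q} is now answered.

\begin{cor}\label{bij}
Every group $G$ of finite order $n$ admits a bijection $f\colon G\to C_n$ with $o(x)\mid o(f(x))$ for every $x\in G$.
\end{cor}

\begin{proof}
Join $x\in G$ to $c\in C_n$ when $o(x)\mid o(c)$. For $X\subseteq C_n$, let $D$ be the set of divisors of the orders of elements of $X$. By Theorem \ref{main}, $X$ has $nP_G(D)\ge n\,c_n(D)\ge|X|$ neighbours. Apply Theorem \ref{hall}.
\end{proof}

\section{Some applications}

By Corollary \ref{bij}, if $\phi$ increases under divisibility, then $C_n$ maximizes $\sum_{x\in G}\phi(o(x))$ among groups of order $n$. If $\phi$ decreases, $C_n$ minimizes it. The choices $\phi(d)=d$ and $\phi(d)=1/\varphi(d)$ recover the known bounds for the sum of the element orders and for the number of cyclic subgroups.

We know the next statement otherwise only from the theorem of Iiyori and Yamaki \cite{IY} on Frobenius' conjecture, which also uses the classification.

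\begin{cor}
Let $a$ and $b$ divide $|G|$, and put $d=\gcd(a,b)$. If $x^a=1$ has exactly $a$ solutions in $G$ and $x^b=1$ has exactly $b$, then $x^d=1$ has exactly $d$.
\end{cor}

\begin{proof}
Let $x^d=1$ have $s$ solutions. Theorem \ref{main}, applied to the divisors of $d$, gives $s\ge d$. Applied to the integers dividing $a$ or $b$, it gives $a+b-s\ge a+b-d$.
\end{proof}

\begin{rem}\label{numbers}
Congruences of Frobenius type do not imply Corollary \ref{bij}. Let $n=432$, and consider the following counts $s(d)$ of ``elements of order $d$'', with $s(d)=0$ for other $d$:
\[
\begin{array}{c|ccccccccc}
d&1&2&4&3&6&12&9&18&36\\\hline
s(d)&1&1&14&2&14&16&24&12&348
\end{array}
\]
They add up to $n$, and their support is an ideal. For all coprime divisors $t,d$ of $n$, the sum $\sum_{e\mid d}s(te)$ is divisible by $\varphi(t)d$. So they satisfy Frobenius' theorem and the refinement that follows from \cite[Proposition 2.2(v)]{Am}. Yet $s(36)=348$, while only $336$ elements of $C_{432}$ have order divisible by $36$.
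\end{rem}

\end{document}
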